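\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Wr{\operatorname{Wr}}

\begin{document}

\title{Counting the poles of exceptional Laguerre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive zeros of the determinant in the denominator of the exceptional Laguerre weight, for every real parameter and every pair of index sets. A zero of multiplicity $r(r+1)/2$ is counted $\lceil r/2\rceil$ times. The formula contains the admissibility theorem of Dur\'an and P\'erez. It also implies that all the complex zeros of the determinant are simple, except for finitely many values of the parameter. In addition we prove two conjectures of Dur\'an on admissibility, one for exceptional Jacobi polynomials and one for arbitrary positive measures.
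\end{abstract}

\maketitle

\section{Introduction}
Exceptional orthogonal polynomials are complete orthogonal systems of polynomial eigenfunctions of a second order differential operator in which finitely many degrees are missing. All of them come from the classical families by Darboux transformations \cite{GGM1}, and their weight is a classical weight divided by the square of a polynomial. The real zeros of this polynomial decide whether the operator is regular and the weight is integrable. In this paper we count these zeros.

For $\alpha\in\CC$ and $n\in\NN=\{0,1,2,\dots\}$, let
\begin{equation}\label{lag}
L_n^\alpha(x)=\sum_{j=0}^n\frac{(-x)^j}{j!}\binom{n+\alpha}{n-j}.
\end{equation}
Let $\F=(F_1,F_2)$ be a pair of finite, possibly empty, subsets of $\NN$, with $k_1$ and $k_2$ elements, and put $k=k_1+k_2$. Following Dur\'an \cite{DuL}, consider the $k\times k$ determinant
\[
\Omega_\F^\alpha(x)=
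\begin{vmatrix}
\bigl[(L_f^\alpha)^{(j)}(x)\bigr]_{f\in F_1,\ 0\le j<k}\\[4pt]
\bigl[L_f^{\alpha+j}(-x)\bigr]_{f\in F_2,\ 0\le j<k}
\end{vmatrix}.
\]
It is a polynomial of degree
\[
d_\F=\sum_{f\in F_1}f+\sum_{f\in F_2}f-\binom{k_1}2-\binom{k_2}2 .
\]
Up to sign, the exceptional Laguerre polynomials are the determinants of the pairs $(F_1\cup\{n\},F_2)$, $n\notin F_1$. They are formally orthogonal with respect to
\begin{equation}\label{weight}
\omega_{\alpha;\F}(x)=\frac{x^{\alpha+k}e^{-x}}{\Omega_\F^\alpha(x)^2},\qquad x>0.
\end{equation}
For real $\alpha$ we introduce an entire function and a nonnegative integer,
\begin{align*}
\rho_\F^\alpha(z)&=\frac{\prod_{f\in F_1}(z-f)}{\Gamma(z+\alpha+1)\prod_{f\in F_2}(z+\alpha+1+f)},\\
\nu_\F^\alpha&=\#\{n\in\NN:\rho_\F^\alpha(n)<0\}.
\end{align*}
When $\alpha\ne-1,-2,\dots$, the admissibility of $\alpha+1$ and $\F$ defined in \cite{DuL} amounts to $\nu_\F^\alpha=0$. Dur\'an \cite{DuL} showed that it implies that $\alpha+k>-1$ and that $\Omega_\F^\alpha$ has no zeros in $[0,+\infty)$. Dur\'an and P\'erez \cite{DP} proved the converse. This equivalence is a Laguerre version of the theorem of Krein and Adler \cite{Kr,Ad}.

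Less is known when there are zeros. Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG} counted the real zeros of a Wronskian of eigenfunctions of a Schr\"odinger operator, assuming that certain Wronskians have no common zeros. Their result gives the number of positive zeros of $\Omega_\F^\alpha$ for $F_2=\emptyset$ and almost every $\alpha>-1$. To remove these restrictions we count multiple zeros as follows.

\begin{definition}
Let $W$ be a real analytic function whose order at each point $x$ of an interval $J$ has the form $r(r+1)/2$, with $r=r(W,x)\in\NN$. We set
\[
Z(W;J)=\sum_{x\in J}\bigl\lceil r(W,x)/2\bigr\rceil .
\]
\end{definition}

Thus simple and triple zeros count once, zeros of multiplicity $6$ and $10$ count twice, and so on. The number $\lceil r/2\rceil$ appears in the work of Grinevich and Novikov \cite{GN1,GN2}, as the number of negative squares that a pole $r(r+1)/x^2$ of a soliton potential contributes to an indefinite inner product. For real $a$ we also write
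\[
\kappa(a)=\#\Bigl\{n\in\NN:\frac1{\Gamma(n+a+1)}<0\Bigr\}=
\begin{cases}
\lfloor(1-a)/2\rfloor,& a<-1,\ a\notin\ZZ,\\
0,&\text{otherwise.}
\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{main}
For every real number $\alpha$ and every pair $\F$, each positive zero of $\Omega_\F^\alpha$ has a multiplicity of the form $r(r+1)/2$, and
\begin{equation}\label{count}
Z\bigl(\Omega_\F^\alpha;(0,+\infty)\bigr)=\nu_\F^\alpha-\kappa(\alpha+k).
\end{equation}
In particular, $\Omega_\F^\alpha$ has no positive zeros if and only if $\nu_\F^\alpha=\kappa(\alpha+k)$.
\end{theorem}

The theorem of \cite{DP} follows by taking $Z=\kappa=0$. Formula \eqref{count} applies to the exceptional polynomials themselves. It also counts negative zeros, because $\Omega^\alpha_{(F_1,F_2)}(-x)=\pm\Omega^\alpha_{(F_2,F_1)}(x)$ \cite[Section 2]{BK}. Since negative integers are allowed, it gives an integrability criterion with no excluded parameters.

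\begin{corollary}\label{integ}
For every real $\alpha$, the weight \eqref{weight} is integrable in $(0,+\infty)$ if and only if $\rho_\F^\alpha(n)>0$ for all $n\in\NN\setminus F_1$.
\end{corollary}

For instance, $\alpha=-2$ and $F_1=F_2=\{1\}$ give the weight $e^{-x}/(1+x^2)^2$. The jumps of \eqref{count} at the negative integers also control the multiplicity of all the zeros, real or not.

\begin{theorem}\label{simple}
For every pair $\F$ there is a set of at most $d_\F(d_\F-1)$ algebraic numbers such that, for every $\alpha\in\CC$ outside this set, all the complex zeros of $\Omega_\F^\alpha$ are simple. For real $\alpha$ outside this set, $\Omega_\F^\alpha$ therefore has exactly $\nu_\F^\alpha-\kappa(\alpha+k)$ positive zeros.
\end{theorem}

The simplicity of the zeros in the orthogonal case was conjectured by Bonneux and Kuijlaars \cite[Section 6.5]{BK}, as an analogue of Veselov's conjecture on Hermite Wronskians. Some values of $\alpha$ have to be excluded even in that case: $\F=(\emptyset,\{1,4\})$ and $\alpha=5$ give an integrable weight, and $\Omega_\F^5(x)=\frac18(x+6)^3(x+14)$ (compare the examples in \cite{BK}). We do not know whether a positive zero of $\Omega_\F^\alpha$ can have multiplicity greater than $3$, that is, whether $Z$ can exceed the number of distinct zeros at one of the excluded values.

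The method also works for exceptional Jacobi polynomials. Their weight in \cite{DuJ} is $(1-x)^{\alpha+k}(1+x)^{\beta+k_1-k_2}/\Omega_\F^{\alpha,\beta}(x)^2$, where, up to sign,
\[
\Omega_\F^{\alpha,\beta}(x)=(1+x)^{k_2(\beta+k_1)}
\Wr\bigl(P_f^{\alpha,\beta},\ f\in F_1;\ (1+x)^{-\beta}P_f^{\alpha,-\beta},\ f\in F_2\bigr).
\]
Here $\Wr$ is the Wronskian and $P_n^{\alpha,\beta}$ are the Jacobi polynomials. We assume that $\alpha,\beta$ are real and
\begin{equation}\label{hyp}
\begin{gathered}
\alpha,\ \beta,\ \alpha+\beta\ne-1,-2,\dots,\qquad f-\beta\notin\NN\quad(f\in F_2),\\
f+f'+\alpha-\beta+1\ne0\quad(f,f'\in F_2,\ f\ne f').
\end{gathered}
\end{equation}
The first condition is part of the definition of Jacobi admissibility in \cite{DuJ}. The other two exclude degenerate cases: if the second fails, a function indexed by $F_2$ is a multiple of some $P_n^{\alpha,\beta}$, and if the third fails, the Wronskian vanishes identically. Put
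\[
\theta(z)=z(z+\alpha+\beta+1),\qquad
h_n^{\alpha,\beta}=\frac{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}{(2n+\alpha+\beta+1)\Gamma(n+\alpha+\beta+1)},
\]
and let $\nu_\F^{\alpha,\beta}$ be the number of $n\in\NN$ for which
\[
h_n^{\alpha,\beta}\prod_{f\in F_1}\bigl(\theta(n)-\theta(f)\bigr)\prod_{f\in F_2}\bigl(\theta(n)-\theta(f-\beta)\bigr)<0.
\]
Jacobi admissibility means that $\nu_\F^{\alpha,\beta}=0$.

\begin{theorem}\label{jac}
Assume \eqref{hyp}. Then $\Omega_\F^{\alpha,\beta}(\pm1)\ne0$ and
\[
Z\bigl(\Omega_\F^{\alpha,\beta};(-1,1)\bigr)=\nu_\F^{\alpha,\beta}-\kappa(\alpha+k)-\kappa(\beta+k_1-k_2).
\]
In particular, $\alpha$, $\beta$ and $\F$ are Jacobi admissible if and only if $\alpha+k>-1$, $\beta+k_1-k_2>-1$ and $\Omega_\F^{\alpha,\beta}$ has no zeros in $[-1,1]$.
\end{theorem}

The ``if'' part is due to Dur\'an \cite{DuJ}, who conjectured the ``only if'' part and proved it under an additional technical condition. A regularity criterion of this kind for general exceptional Jacobi operators is announced, with the proof postponed, in \cite{GGM2}.

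Section \ref{prel} contains an oscillation lemma on which the three theorems rest. They are proved in Sections \ref{smain}, \ref{ssimple} and \ref{sjac}. In the appendix we replace the Laguerre weight by an arbitrary positive measure. Admissibility still rules out real zeros, as conjectured in \cite{DuH}, but the converse can fail for a given measure.

\section{Preliminaries}\label{prel}
Let $V$ be a real analytic function in an open interval $I$. By a \emph{system} we mean a finite, linearly independent set $S$ of real solutions of equations
\[
-\varphi''+V\varphi=E_\varphi\varphi,\qquad E_\varphi\in\RR .
\]
The numbers $E_\varphi$ need not be different. We write $W_S$ for the Wronskian of $S$, with $W_\emptyset=1$. It is not identically zero, and its sign will be irrelevant. We abbreviate $S\cup\{\varphi\}$ to $S\varphi$.

Let $S\varphi\psi$ be a system, where $\varphi,\psi$ are different and not in $S$, and put
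\[
u=\frac{W_{S\varphi}}{W_S},\qquad v=\frac{W_{S\psi}}{W_S},\qquad w=\frac{W_{S\varphi\psi}}{W_S},\qquad g=\frac{v'}v-\frac{u'}u .
\]
Crum's formula for iterated Darboux transformations \cite{Cr} states that
\begin{equation}\label{crum}
-u''+\bigl(V-2(W_S'/W_S)'\bigr)u=E_\varphi u,
\end{equation}
and likewise for $v$. Jacobi's identity for Wronskians states that $w=uv'-u'v$. Hence
\begin{equation}\label{wid}
w=guv,\qquad w'=(E_\varphi-E_\psi)uv,\qquad g\,\frac{w'}w=E_\varphi-E_\psi .
\end{equation}
These identities are also the starting point of \cite{Ad} and \cite{GG}. Notice that if $E_\varphi=E_\psi$, then $W_{S\varphi\psi}$ is a nonzero constant multiple of $W_S$.

Call $r,r'\in\NN$ \emph{adjacent} if $|r-r'|=1$ or $r=r'=0$. The next lemma is well known (see \cite{DG}).

\begin{lemma}\label{tri}
At each $t_0\in I$ the order of $W_S$ has the form $r(r+1)/2$. Moreover, $r(W_S,t_0)$ and $r(W_{S\varphi},t_0)$ are adjacent.
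\end{lemma}

\begin{proof}
We use induction on the size of $S$. If $W_S$ has order $r(r+1)/2$, the potential in \eqref{crum} is $r(r+1)(t-t_0)^{-2}+O(1)$. So the order $i$ of the meromorphic function $u$ satisfies $i(i-1)=r(r+1)$, that is,
\begin{equation}\label{orders}
i=r+1\quad\text{or}\quad i=-r.
\end{equation}
The order of $W_{S\varphi}=uW_S$ is then $(r+1)(r+2)/2$ or $(r-1)r/2$.
\end{proof}

If $r$ and $r''$ are adjacent to the same number, then $r=r''$, or $|r-r''|=2$, or $\{r,r''\}=\{0,1\}$. In each case
\begin{equation}\label{two}
\lceil r''/2\rceil-\lceil r/2\rceil=\sgn(r''-r).
\end{equation}
This is the reason for the definition of $Z$. For a quantity $X$ which depends on a system, we write
\[
\delta X=X(S\varphi\psi)-X(S\psi)+X(S\varphi)-X(S).
\]
We put $\chi(P)=1$ if the statement $P$ is true, and $\chi(P)=0$ otherwise.

\begin{lemma}\label{osc}
Assume that $E_\varphi\le E_\psi$. Let $a<b$ be points of $I$ at which none of $W_S$, $W_{S\varphi}$, $W_{S\psi}$, $W_{S\varphi\psi}$ vanishes, and write $Z(T)=Z(W_T;(a,b))$. Then
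\[
\delta Z=\chi\bigl(g(a)>0\bigr)-\chi\bigl(g(b)>0\bigr).
\]
\end{lemma}

\begin{proof}
Away from the zeros of the four Wronskians, $g=w/(uv)$ is finite and nonzero. Fix $t_0\in(a,b)$ and put $X(T)=\lceil r(W_T,t_0)/2\rceil$. It is enough to show that $\chi(g>0)$ jumps by $-\delta X$ at $t_0$. Let $i,j,\ell$ be the orders of $u,v,w$ at $t_0$. Lemma \ref{tri} and \eqref{two} give
\[
-\delta X=\sgn(j-i)-\sgn\ell .
\]

If $i\ne j$, then $g$ has a simple pole with residue $j-i$, and the jump is $\sgn(j-i)$. By \eqref{orders} we have $i+j=1$, so $w=guv$ has order $\ell=0$.

If $i=j$ and $\ell=0$, then $g$ has even order and there is no jump.

If $i=j$ and $\ell\ne0$, then $w$ is not constant, so $E_\varphi<E_\psi$. By \eqref{wid}, $g\sim(E_\varphi-E_\psi)(t-t_0)/\ell$, and the jump is $-\sgn\ell$.
\end{proof}

\begin{lemma}\label{stab}
Let $V$ and a system $T$ depend on a real parameter $\alpha$. Assume that the numbers $E_\varphi$, the functions $\varphi\in T$ and all their derivatives in $t$ are continuous in $(t,\alpha)$. If for $\alpha=\alpha_0$ no Wronskian of a subset of $T$ vanishes at $a$ or $b$, then $Z(W_T;(a,b))$ is constant for $\alpha$ near $\alpha_0$.
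\end{lemma}

\begin{proof}
This is clear if $T$ has at most one element, because the zeros of a solution are simple. Otherwise take two elements of $T$. Given $\alpha$ close to $\alpha_0$, we can name them $\varphi,\psi$ so that $E_\varphi\le E_\psi$ both at $\alpha$ and at $\alpha_0$. The signs of $g(a)$ and $g(b)$ are the same for both parameters. Lemma \ref{osc} and induction finish the proof.
\end{proof}

We record two more facts. The definition of $\kappa$ gives
\begin{equation}\label{kap}
\kappa(a)-\kappa(a+2)=\chi(a<-1,\ a\notin\ZZ).
\end{equation}
Next, let $R_1,\dots,R_k$ be nonzero polynomials such that the first $k_1$ have different degrees and so do the last $k_2$. Then \cite[Proposition 3.1]{BK}
\begin{multline}\label{deg}
\deg\bigl(e^{-k_2x}\Wr(R_1,\dots,R_{k_1},e^xR_{k_1+1},\dots,e^xR_k)\bigr)\\
=\sum_{i=1}^k\deg R_i-\binom{k_1}2-\binom{k_2}2 .
\end{multline}

\section{Proofs of Theorem \ref{main} and Corollary \ref{integ}}\label{smain}
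Let $\alpha$ be real. To $\F$ we attach $k$ linearly independent solutions of equations $xy''+(\alpha+1-x)y'+\lambda y=0$:
\begin{align*}
&\text{type 1:}&&y=L_f^\alpha(x),&&\lambda=f,&&f\in F_1,\\
&\text{type 2:}&&y=e^xL_f^\alpha(-x),&&\lambda=-\alpha-1-f,&&f\in F_2.
\end{align*}
We call $f$ the index and $\lambda$ the eigenvalue. Since $(e^xL_f^\alpha(-x))'=e^xL_f^{\alpha+1}(-x)$, their Wronskian is $e^{k_2x}\Omega_\F^\alpha(x)$. The functions $t^{\alpha+1/2}e^{-t^2/2}y(t^2)$ form a system in $(0,+\infty)$, with $V=t^2+(\alpha^2-\frac14)/t^2$ and $E=4\lambda+2\alpha+2$. We identify this system with $\F$. Its Wronskian is
\begin{equation}\label{WF}
W_\F(t)=c\,t^{k(\alpha+k/2)}e^{(k_2-k_1)t^2/2}\,\Omega_\F^\alpha(t^2),\qquad c\ne0 .
\end{equation}
The assertion about multiplicities in Theorem \ref{main} thus follows from Lemma \ref{tri}.

Two eigenvalues coincide only if $\alpha=-N$ is a negative integer and $f+f'=N-1$ for some $f\in F_1$, $f'\in F_2$. If $\F'$ is obtained by removing these two indices, then
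\begin{equation}\label{cancel}
W_\F=c\,W_{\F'}\quad(c\ne0),\qquad \rho_\F^\alpha=\rho_{\F'}^\alpha .
\end{equation}

We call one of the $k$ functions \emph{resonant} if $\alpha=-N$ is a negative integer and $0\le\lambda<N$. For both types this is equivalent to $f<N$. Put
\[
q_N=\#\{(n,j):n\in\NN\setminus F_1,\ j\in\NN\setminus F_2,\ n+j=N-1\},
\]
and let $q=q_N$ if $\alpha=-N$, and $q=0$ if $\alpha$ is not a negative integer. Then $q$ is the number of zeros of $\rho_\F^\alpha$ in $\NN\setminus F_1$.

The vanishing of $\Omega_\F^\alpha$ at the origin has been studied in \cite{DuL}, \cite{BK} and \cite{MR}. We need it in the following form.

\begin{lemma}\label{origin}
The order of $\Omega_\F^\alpha$ at $0$ is $q(q+\alpha+k)$. Equivalently, $W_\F(t)$ is $t^{(\gamma^2-\alpha^2)/2}$ times a function which is analytic and nonzero at $0$, where
\[
\gamma=\gamma(\F)=\alpha+k+2q .
\]
If $\alpha$ is a negative integer, then $q+\alpha+k\ge0$, and so $\gamma\ge0$.
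\end{lemma}

\begin{proof}
The equivalence follows from \eqref{WF}. In the situation of \eqref{cancel}, passing from $\F'$ to $\F$ lowers $q$ by $1$ and raises $k$ by $2$. This preserves $\gamma$ and raises $q+\alpha+k$. We may therefore assume that the eigenvalues are different.

The Taylor coefficients of $y$ at $0$ satisfy
\[
(j+1)(j+\alpha+1)c_{j+1}=(j-\lambda)c_j .
\]
Normalize the first nonzero coefficient to be $1$. If $\alpha$ is not a negative integer, then $c_0=1$ and $c_j$ is a polynomial in $\lambda$ of exact degree $j$. The Wronskian at $0$ is then a nonzero multiple of a Vandermonde determinant.

Let $\alpha=-N$, and let $p$ be the number of resonant functions. Then $q=N-p$ and $q+\alpha+k=k-p\ge0$. By \eqref{lag}, a resonant function has order $0$, and its coefficient $c_j$ is a polynomial in $\lambda$ of exact degree $j$ for $j<N$. The other functions have order $N$, and their coefficient $c_{N+j}$ is a polynomial in $\lambda$ of exact degree $j$. By Vandermonde's determinant, the span of the $k$ functions has a basis with orders
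\[
0,\dots,p-1,\ N,\dots,N+k-p-1 .
\]
These orders are different, so the order of the Wronskian is their sum minus $\binom k2$. This equals $(N-p)(k-p)$.
\end{proof}

We have to prove that
\[
D^\alpha(\F)=Z\bigl(\Omega_\F^\alpha;(0,+\infty)\bigr)-\nu_\F^\alpha+\kappa(\alpha+k)
\]
vanishes.

\begin{lemma}\label{rec}
Assume that the eigenvalues of $\F=S\varphi\psi$ are different, and that $\varphi,\psi$ have eigenvalues $\lambda<\mu$. Then $\delta D^\alpha=0$.
\end{lemma}

\begin{proof}
We first find the sign of $g=(\log|W_{S\psi}/W_{S\varphi}|)'$ for large $t$, using \eqref{WF} and \eqref{deg}. If the types of $(\varphi,\psi)$ are $(1,2)$ or $(2,1)$, then $g\sim2t$ or $g\sim-2t$, respectively. If they are $(1,1)$ or $(2,2)$, then $g\sim2(\mu-\lambda)/t$ or $g\sim-2(\mu-\lambda)/t$, respectively. So $g>0$ for large $t$ exactly when $\varphi$ has type 1.

For small $t$ we use Lemma \ref{origin}, and the fact that $g$ and $w'/w$ have opposite signs by \eqref{wid}. If $\alpha$ is not a negative integer, then $\alpha+k-1\ne0$ and $w'/w\sim2(\alpha+k-1)/t$. So $g>0$ exactly when $\alpha+k-1<0$.

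If $\alpha$ is a negative integer, all the values of $\gamma$ are nonnegative. Adding a resonant function lowers $\gamma$ by $1$, and adding any other raises it by $1$. When just one of $\varphi,\psi$ is resonant, $g$ has the sign of $\gamma(S\psi)-\gamma(S\varphi)=\pm2$. Otherwise $w'/w$ has the sign of $\gamma(S\varphi\psi)-\gamma(S)=\pm2$. In both cases $g>0$ for small $t$ exactly when $\varphi$ is resonant. Lemma \ref{osc}, with $a$ small and $b$ large, now gives
\begin{equation}\label{dZ}
\delta Z=\chi(\alpha+k-1<0,\ \alpha\notin\ZZ)+\chi(\varphi\text{ resonant})-\chi(\varphi\text{ of type 1}).
\end{equation}
By \eqref{kap}, the first term is $\kappa(\alpha+k-2)-\kappa(\alpha+k)=-\delta\kappa$. It remains to show that the other two add up to $\delta\nu$.

Fix $n\in\NN$ and put $X(T)=\chi(\rho_T^\alpha(n)<0)$. Adding $\varphi$ multiplies $\rho(z)$ by $(z-\lambda)^{\pm1}$, and adding $\psi$ multiplies it by $(z-\mu)^{\pm1}$. If $n>\lambda$, adding $\varphi$ preserves the sign of $\rho(n)$, so $\delta X=0$. If $n\le\lambda$, adding $\psi$ reverses that sign, so
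\begin{equation}\label{dX}
\delta X=\chi\bigl(\rho^\alpha_{S\varphi}(n)\ne0\bigr)-\chi\bigl(\rho^\alpha_S(n)\ne0\bigr).
\end{equation}
This vanishes unless $n=\lambda$. Now $\lambda\in\NN$ exactly when $\varphi$ has type 1 or is resonant. In that case $\rho_S^\alpha$ has a simple zero at $\lambda$ if $\varphi$ is resonant, and $\rho_S^\alpha(\lambda)\ne0$ otherwise. Hence $\delta\nu=-1$ if $\varphi$ is nonresonant of type 1, $\delta\nu=1$ if $\varphi$ is resonant of type 2, and $\delta\nu=0$ in the other two cases. This agrees with \eqref{dZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $D^\alpha(\emptyset,\emptyset)=0$. Let $F=\{0\}$ or $F=\{0,f\}$ with $f\ge1$, and accordingly let $G=\emptyset$ or $G=\{f-1\}$. From $(L_f^\alpha)'=-L_{f-1}^{\alpha+1}$ and $L_f^{\alpha+1}-L_f^\alpha=L_{f-1}^{\alpha+1}$, and from the definition of $\rho$, we get
\begin{align*}
\Omega^\alpha_{(F,\emptyset)}&=\pm\Omega^{\alpha+1}_{(G,\emptyset)},&
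\rho^\alpha_{(F,\emptyset)}(z)&=z\,\rho^{\alpha+1}_{(G,\emptyset)}(z-1),\\
\Omega^\alpha_{(\emptyset,F)}&=\pm\Omega^{\alpha+1}_{(\emptyset,G)},&
\rho^\alpha_{(\emptyset,F)}(z)&=\rho^{\alpha+1}_{(\emptyset,G)}(z).
\end{align*}
So $D^\alpha(F,\emptyset)=D^{\alpha+1}(G,\emptyset)$ and $D^\alpha(\emptyset,F)=D^{\alpha+1}(\emptyset,G)$. In particular, $D^\alpha$ vanishes at $(\{0\},\emptyset)$ and at $(\emptyset,\{0\})$. Lemma \ref{rec}, applied to $(\{0,f\},\emptyset)$ and $(\emptyset,\{0,f\})$, then gives
\[
D^\alpha(\{f\},\emptyset)=D^{\alpha+1}(\{f-1\},\emptyset),\qquad
D^\alpha(\emptyset,\{f\})=-D^{\alpha+1}(\emptyset,\{f-1\}).
\]
By induction on $f$, the theorem holds for $k=1$.

For $k\ge2$ we use induction on $k$. If the eigenvalues are different, Lemma \ref{rec} applies. Otherwise $\alpha$ is an integer, the terms $\kappa$ vanish, and \eqref{cancel} gives $D^\alpha(\F)=D^\alpha(\F')=0$.
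\end{proof}

\begin{proof}[Proof of Corollary \ref{integ}]
Put $m=q+\alpha+k$. By Lemma \ref{origin}, the weight is integrable if and only if $Z=0$ and $m-q-2qm>-1$.

If $\alpha$ is not a negative integer, then $q=0$ and the inequality is equivalent to $\kappa(\alpha+k)=0$. Since $\nu_\F^\alpha=Z+\kappa(\alpha+k)$, integrability is equivalent to $\nu_\F^\alpha=0$. If $\alpha$ is a negative integer, then $m\ge0$, so the inequality is equivalent to $q=0$, while $Z=\nu_\F^\alpha$. In both cases the condition is $q=\nu_\F^\alpha=0$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{simple}}\label{ssimple}
Write $d=d_\F$, $\Omega(x,\alpha)=\Omega_\F^\alpha(x)$ and $Z(\alpha)=Z(\Omega_\F^\alpha;(0,+\infty))$. We may assume that $d\ge1$. We will show that the positive zeros which leave the origin at the negative integers exhaust the degree of $\Omega$. The first lemma is also contained, in another normalization, in \cite[Theorem 2.2]{MR}.

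\begin{lemma}\label{total}
The polynomial $\Omega(x,\alpha)$ has rational coefficients and total degree $d$. The coefficient of $x^d$ is a nonzero constant.
\end{lemma}

\begin{proof}
The coefficient of $x^j$ in \eqref{lag} is a rational polynomial in $\alpha$ of degree $f-j$ when $n=f$. Expand the Wronskian by multilinearity, choosing one monomial $x^j$ from each of the $k$ Laguerre polynomials. Let $s$ be the sum of the $k$ differences $f-j$. The resulting term vanishes if two exponents of the same type coincide. Otherwise it has degree $s$ in $\alpha$ and, by \eqref{deg}, degree $d-s$ in $x$. Exactly one term has $s=0$, and it is not zero.
\end{proof}

\begin{lemma}\label{jumps}
For $N\ge1$ and $0<\varepsilon<1$, the number
\[
m_N=Z(-N+\varepsilon)+Z(-N-\varepsilon)-2Z(-N)
\]
equals $q_N-\max\{N-k,0\}$. For large $M$ we have $m_1+\dots+m_M=d$.
\end{lemma}

\begin{proof}
For $n\in\NN\setminus F_1$, the zeros of $\alpha\mapsto\rho_\F^\alpha(n)$ are the points $-1-n-j$ with $j\in\NN\setminus F_2$, and they are simple. So $n$ contributes $1$ to $\nu_\F^{-N+\varepsilon}+\nu_\F^{-N-\varepsilon}-2\nu_\F^{-N}$ if $-N$ is one of these points, and $0$ otherwise. The total is $q_N$. In the same way, the corresponding difference of $\kappa(\alpha+k)$ is $\max\{N-k,0\}$. Theorem \ref{main} gives the first assertion.

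For large $M$, inclusion and exclusion give
\begin{align*}
\sum_{N=1}^Mm_N&=\binom{M+1}2-\sum_{f\in F_1}(M-f)-\sum_{f\in F_2}(M-f)+k_1k_2-\binom{M-k+1}2\\
&=\sum_{f\in F_1}f+\sum_{f\in F_2}f+k_1k_2-\binom k2=d.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
By Lemma \ref{total}, $\Omega=c\prod_iQ_i^{e_i}$, where the $Q_i$ are different irreducible polynomials in $\RR[x,\alpha]$, monic in $x$. The discriminant of $\prod_iQ_i$ with respect to $x$ is a nonzero polynomial in $\alpha$. Take $M$ as in Lemma \ref{jumps}. Choose $0<\varepsilon<1/2$ so that this discriminant has no zeros in the $2M$ disjoint intervals
\[
(-N-\varepsilon,-N),\quad(-N,-N+\varepsilon),\qquad1\le N\le M .
\]
On each interval the real zeros of $\Omega(\cdot,\alpha)$ are continuous functions of $\alpha$, which we call branches. Two branches never meet, and by Lemma \ref{origin} no branch vanishes. Each branch consists of zeros of a single $Q_i$, and it has constant multiplicity $e_i$.

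As $\alpha\to-N$, a positive branch tends either to $0$ or to a positive zero of $\Omega(\cdot,-N)$. By Lemma \ref{stab}, with $a$ small and $b$ large, the branches of the second kind contribute exactly $Z(-N)$ to $Z(\alpha)$ on each side of $-N$. So the branches of the first kind, on both sides together, contribute $m_N$. Let $\xi_1,\dots,\xi_s$ be the branches of the first kind on all the $2M$ intervals, and let $r_j(r_j+1)/2$ be the multiplicity of $\xi_j$. Lemma \ref{jumps} gives
\[
\sum_{j=1}^s\lceil r_j/2\rceil=d .
\]

Choose $x_0>0$ with $\Omega(x_0,0)\ne0$, so small that every $\xi_j$ takes the value $x_0$, say at $\alpha_j$. The numbers $\alpha_j$ are different. The nonzero polynomial $\Omega(x_0,\cdot)$ has degree at most $d$. If $\xi_j$ belongs to $Q_i$, this polynomial vanishes at $\alpha_j$ to order at least $e_i=r_j(r_j+1)/2$. Therefore
\[
\sum_{j=1}^s\frac{r_j(r_j+1)}2\le d=\sum_{j=1}^s\lceil r_j/2\rceil ,
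\]
which forces $r_j=1$ for all $j$, and $s=d$.

Hence the product of the factors $Q_i$ with $e_i=1$ has $d$ different zeros on the line $x=x_0$, without vanishing identically there. Its total degree is then at least $d$, so $\Omega$ has no other factors. Thus the discriminant of $\Omega$ with respect to $x$ is a nonzero polynomial in $\alpha$. By Lemma \ref{total}, it has rational coefficients and degree at most $d(d-1)$. Its zeros form the required set.
\end{proof}

\section{Proof of Theorem \ref{jac}}\label{sjac}
Now the functions of type 1 are $P_f^{\alpha,\beta}$, $f\in F_1$, with $\lambda=\theta(f)$. Those of type 2 are $(1+x)^{-\beta}P_f^{\alpha,-\beta}$, $f\in F_2$, with $\lambda=\theta(f-\beta)$. They solve
\[
(1-x^2)y''+\bigl(\beta-\alpha-(\alpha+\beta+2)x\bigr)y'+\lambda y=0 .
\]
Since $\theta(z)-\theta(z')=(z-z')(z+z'+\alpha+\beta+1)$, conditions \eqref{hyp} imply that the numbers $\theta(n)$, $n\in\NN$, and $\theta(f-\beta)$, $f\in F_2$, are all different. They also imply that $\beta\ge k_2$ if $\beta$ is an integer. Hence
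\[
A=\alpha+k,\qquad B=\beta+k_1-k_2
\]
are not negative integers.

The $k$ functions are analytic and nonzero at $x=1$. After normalization, their $j$th Taylor coefficient there is a polynomial in $\lambda$ of exact degree $j$. So $\Omega_\F^{\alpha,\beta}(1)\ne0$, as in Lemma \ref{origin}. At $x=-1$ the same argument applies to each type separately, because $(1+\beta)\cdots(j+\beta)\ne0$ for all $j$, and $(1-\beta)\cdots(j-\beta)\ne0$ for $j\le\max F_2$. It gives a basis with the different exponents $0,\dots,k_1-1$ and $-\beta,\dots,-\beta+k_2-1$. The Wronskian has exponent $-k_2(\beta+k_1)$, so $\Omega_\F^{\alpha,\beta}(-1)\ne0$.

With $x=-\cos t$, the functions $(1-x)^{\alpha/2+1/4}(1+x)^{\beta/2+1/4}y(x)$ form a system in $(0,\pi)$, with $E=\lambda+(\alpha+\beta+1)^2/4$ \cite[Section 4.24]{Sz}. Its Wronskian is
\begin{equation}\label{WJ}
W_\F(t)=\pm(1-x)^{(A^2-\alpha^2)/4}(1+x)^{(B^2-\beta^2)/4}\,\Omega_\F^{\alpha,\beta}(x).
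\end{equation}
We put $D^{\alpha,\beta}(\F)=Z(\Omega_\F^{\alpha,\beta};(-1,1))-\nu_\F^{\alpha,\beta}+\kappa(A)+\kappa(B)$.

\begin{lemma}\label{recJ}
If $\F=S\varphi\psi$ satisfies \eqref{hyp} and $E_\varphi<E_\psi$, then $\delta D^{\alpha,\beta}=0$.
\end{lemma}

\begin{proof}
Let $A_0,B_0$ be the values of $A,B$ for $S$. Near $t=\pi$, $w$ behaves like $(1-x)^{A_0+1}$. By \eqref{wid} and \eqref{kap}, we have there
\[
\chi(g>0)=\chi(A_0>-1)=1+\delta\kappa(A).
\]
Near $t=0$ we read the sign of $g$ from \eqref{WJ}, using $v/u$ if the types differ and $w$ if they agree. Together with \eqref{kap}, this gives
\[
\begin{array}{c|cccc}
\text{types of }(\varphi,\psi)&(1,1)&(1,2)&(2,1)&(2,2)\\\hline
g>0\text{ exactly when}&B_0<-1&B_0<0&B_0>0&B_0>1\\
\delta\kappa(B)&-\chi(B_0<-1)&-\chi(B_0<0)&\chi(B_0<0)&\chi(B_0<1)
\end{array}
\]
If $\beta$ is an integer, $B_0$ is at least the number of functions of type 2 among $\varphi,\psi$. So the borderline values of $B_0$ never occur, and the table holds in this case too. Thus $\chi(g>0)=\chi(\varphi\text{ of type 2})-\delta\kappa(B)$ near $0$, and Lemma \ref{osc} gives
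\[
\delta Z=-\chi(\varphi\text{ of type 1})-\delta\kappa(A)-\delta\kappa(B).
\]
Finally, repeat the argument leading to \eqref{dX} with $\theta(n)$ in place of $n$. It shows that $n$ contributes $-1$ to $\delta\nu$ if $\theta(n)$ is the eigenvalue of $\varphi$, and $0$ otherwise. So $\delta\nu=-\chi(\varphi\text{ of type 1})$.
\end{proof}

\begin{lemma}\label{baseJ}
If $\alpha,\beta,\alpha+\beta\ne-1,-2,\dots$, then $D^{\alpha,\beta}(\emptyset,\emptyset)=0$.
\end{lemma}

\begin{proof}
Continue analytically in $\alpha,\beta$ the quadratic form $\int_{-1}^1p^2(1-x)^\alpha(1+x)^\beta dx$ on real polynomials of degree at most $m$. The polynomials $P_n^{\alpha,\beta}$, $n\le m$, are an orthogonal basis, with squared norms $2^{\alpha+\beta+1}h_n^{\alpha,\beta}/n!$. So, for large $m$, the form has $\nu^{\alpha,\beta}=\nu^{\alpha,\beta}_{(\emptyset,\emptyset)}$ negative squares.

Its restriction to the hyperplane $p(1)=0$ is the form with parameters $\alpha+2,\beta$ in degree $m-1$. The orthogonal complement of this hyperplane is spanned by the reproducing kernel $K_m(\cdot,1)$, whose squared norm is \cite[Section 4.5]{Sz}
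\[
K_m(1,1)=\frac{\Gamma(m+\alpha+\beta+2)\,\Gamma(m+\alpha+2)}{2^{\alpha+\beta+1}\,\Gamma(\alpha+1)\,\Gamma(\alpha+2)\,m!\,\Gamma(m+\beta+1)} .
\]
For large $m$ this has the sign of $\alpha+1$. Hence $\nu^{\alpha,\beta}-\nu^{\alpha+2,\beta}=\kappa(\alpha)-\kappa(\alpha+2)$, and likewise for $\beta$. Iterating until both parameters exceed $-1$, we get $\nu^{\alpha,\beta}=\kappa(\alpha)+\kappa(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jac}]
Write $D=D^{\alpha,\beta}$, and let a superscript $+$ refer to the parameters $\alpha+1,\beta+1$. Up to nonzero factors, the derivative of $P_f^{\alpha,\beta}$, $f\ge1$, is $P_{f-1}^{\alpha+1,\beta+1}$, and that of $(1+x)^{-\beta}P_f^{\alpha,-\beta}$ is $(1+x)^{-\beta-1}P_f^{\alpha+1,-\beta-1}$. Moreover, $\theta(z)-\theta^+(z-1)$ is constant, and $\theta(n)h_n=n(n+\alpha+\beta+1)^2h_{n-1}^+$ for $n\ge1$. It follows that
\[
D(F_1,F_2)=D^+\bigl(\{f-1:f\in F_1,\ f\ne0\},F_2\bigr)\qquad\text{if }0\in F_1 .
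\]
In particular, $D(\{0\},\emptyset)=0$ by Lemma \ref{baseJ}. Lemma \ref{recJ}, applied to $(\{0,f\},\emptyset)$ and $(\{0\},\{f\})$, then gives
\[
D(\{f\},\emptyset)=\pm D^+(\{f-1\},\emptyset),\qquad D(\emptyset,\{f\})=\pm D^+(\emptyset,\{f\}).
\]
These steps preserve \eqref{hyp}. The first relation shows by induction that $D(\{f\},\emptyset)=0$. The second reduces $D(\emptyset,\{f\})$ to the case $\alpha>-1$, $\beta>f$. There $\nu=\kappa(A)=\kappa(B)=0$. Also $Z=0$, because every term of
\[
2^fP_f^{\alpha,-\beta}(x)=\sum_{j=0}^f\binom{f+\alpha}j\binom{f-\beta}{f-j}(x-1)^{f-j}(x+1)^j
\]
is positive in $(-1,1)$. So $D=0$ for $k\le1$, and then for all $k$ by Lemma \ref{recJ}. The last assertion of the theorem follows because $\nu=Z+\kappa(A)+\kappa(B)$ is a sum of nonnegative terms, and $A,B$ are not negative integers.
\end{proof}

\section{Appendix: Admissibility for an arbitrary measure}
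Let $\mu$ be a positive measure on $\RR$ with finite moments and infinite support. Its monic orthogonal polynomials satisfy
\[
xp_n=p_{n+1}+b_np_n+a_np_{n-1},\qquad p_{-1}=0,\quad a_n>0 .
\]
For a set $F$ of $k\ge1$ positive integers, put $\Omega_F^\mu=\Wr(p_f,\ f\in F)$. The set $F$ is called admissible if $\prod_{f\in F}(n-f)\ge0$ for all $n\in\NN$. Equivalently, $F$ is a disjoint union of pairs $\{f,f+1\}$.

Dur\'an \cite{DuH} conjectured the following result (see also \cite{DPV}). Karlin and Szeg\H{o} \cite{KS} proved the absence of zeros when $F$ consists of an even number of consecutive integers. Our proof counts sign changes along a tridiagonal system of differential equations, a device which goes back to Sturm (see Smillie \cite{Sm}).

\begin{theorem}
The set $F$ is admissible if and only if, for every measure $\mu$ as above, $\Omega_F^\mu$ has no real zeros.
\end{theorem}

\begin{proof}
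For the ``if'' part, take a Laguerre weight and use \cite{DP} or Theorem \ref{main}.

Conversely, let $F$ be admissible and suppose that $\Omega_F^\mu(x_0)=0$ for some $x_0\in\RR$. Then there are real numbers $c_0,\dots,c_m$, with $m<k$ and $c_m\ne0$, such that the polynomials
\[
u_n(t)=\sum_{j=0}^mc_j\,\partial_x^j\bigl(e^{t(x-x_0)}p_n(x)\bigr)\Big|_{x=x_0}
\]
satisfy $u_f(0)=0$ for all $f\in F$. We have $m\ge1$, since consecutive orthogonal polynomials have no common zeros. The degree of $u_n$ is at most $m$, and the coefficient of $t^m$ is $c_mp_n(x_0)$. If this vanishes, the coefficient of $t^{m-1}$ is $mc_mp_n'(x_0)\ne0$. So no $u_n$ is identically zero. The recurrence relation gives
\begin{equation}\label{flow}
u_n'=u_{n+1}+(b_n-x_0)u_n+a_nu_{n-1},\qquad u_{-1}=0.
\end{equation}

Fix $t_0\in\RR$. The set $K=\{n:u_n(t_0)\ne0\}$ is not empty, since the functional $p_n\mapsto u_n(t_0)$ takes the value $m!\,c_m$ at $(x-x_0)^m$. Let $\ell(n)$ be the distance from $n$ to $K$. By \eqref{flow}, the derivatives of $u_n$ of order less than $\ell(n)$ vanish at $t_0$. The derivative of order $\ell(n)$ is a combination, with positive coefficients, of the values $u_j(t_0)$ at the one or two points $j\in K$ nearest to $n$. Call $n$ \emph{balanced} if there are two such points and the two values have opposite signs. If $n$ is not balanced, then near $t_0$ the sign of $u_n(t)$ is that of $u_j(t_0)(t-t_0)^{\ell(n)}$. So, as $t$ increases through $t_0$, the following happens.
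\begin{enumerate}
\item[(a)] If $n,n+1$ are not balanced and $\ell(n)=\ell(n+1)$, the sign of $u_nu_{n+1}$ is preserved.
\item[(b)] If $n,n+1$ are not balanced and $\ell(n)\ne\ell(n+1)$, they share a nearest point, and $u_nu_{n+1}$ passes from negative to positive.
\item[(c)] If $n$ is balanced, its neighbours are not, and $u_{n-1}u_{n+1}<0$ on both sides of $t_0$. So $u_{n-1},u_n,u_{n+1}$ has exactly one sign change on both sides.
\end{enumerate}
A maximal block of $L$ consecutive integers outside $K$ produces at least $2\lfloor L/2\rfloor$ pairs of kind (b), and infinitely many if $L=\infty$. As $F$ is admissible, for $t_0=0$ there are at least $k$ such pairs.

Choose $N$ with $p_N(x_0)\ne0$, so large that $k$ of these pairs lie in $\{0,\dots,N\}$. Let $\sigma(t)$ be the number of sign changes in $u_0(t),\dots,u_N(t)$. By (a)--(c), the jump of $\sigma$ at any $t_0$ is at most $\chi(u_N(t_0)=0)$ minus the number of pairs of kind (b) in $\{0,\dots,N\}$. Hence
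\[
\sigma(+\infty)-\sigma(-\infty)\le m-k<0 .
\]
On the other hand, a zero term of $p_0(x_0),\dots,p_N(x_0)$ always lies between two terms of opposite signs. So, for large $|t|$, $\sigma(t)$ is the number of sign changes of this sequence. Thus $\sigma(+\infty)=\sigma(-\infty)$, a contradiction.
\end{proof}

For a single measure, the absence of real zeros does not imply admissibility, in contrast with the theorem of \cite{DP}. Take $F=\{1,3,5\}$, which is not admissible, and
\begin{gather*}
p_1=x,\qquad p_2=(x+3)p_1-\varepsilon,\qquad p_3=(x-1)p_2-(1-\varepsilon)p_1,\\
p_4=(x+\tfrac12)p_3-\eta p_2,\qquad p_5=(x+\tfrac12)p_4-\tfrac14p_3 .
\end{gather*}
For $\eta=0$ we have $p_3=x^3+2x^2-4x+\varepsilon$, $p_5=(x^2+x)p_3$ and
\[
\Wr(p_1,p_3,p_5)=x^4(16x^2+42x+36)+\varepsilon(8+12x-36x^2-22x^3)-2\varepsilon^2 .
\]
The quadratic factor has no real zeros, so this Wronskian is positive in $\RR$ for small $\varepsilon>0$. Its leading term is $16x^6$ for every $\eta$, so it stays positive for small $\eta>0$. By Favard's theorem, $p_1,\dots,p_5$ are then orthogonal polynomials of a positive measure with infinite support.

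\begin{thebibliography}{99}

\bibitem{Ad} V.~E. Adler, A modification of Crum's method, Theoret. and Math. Phys. 101 (1994), 1381--1386.

\bibitem{BK} N. Bonneux and A.~B.~J. Kuijlaars, Exceptional Laguerre polynomials, Stud. Appl. Math. 141 (2018), 547--595. Numbering as in arXiv:1708.03106.

\bibitem{Cr} M.~M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. Oxford (2) 6 (1955), 121--127.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{DuH} A.~J. Dur\'an, Exceptional Charlier and Hermite orthogonal polynomials, J. Approx. Theory 182 (2014), 29--58.

\bibitem{DuL} A.~J. Dur\'an, Exceptional Meixner and Laguerre orthogonal polynomials, J. Approx. Theory 184 (2014), 176--208.

\bibitem{DuJ} A.~J. Dur\'an, Exceptional Hahn and Jacobi orthogonal polynomials, J. Approx. Theory 214 (2017), 9--48.

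\bibitem{DP} A.~J. Dur\'an and M. P\'erez, Admissibility condition for exceptional Laguerre polynomials, J. Math. Anal. Appl. 424 (2015), 1042--1053; arXiv:1409.4901.

\bibitem{DPV} A.~J. Dur\'an, M. P\'erez and J.~L. Varona, Some conjectures on Wronskian and Casorati determinants of orthogonal polynomials, Exp. Math. 24 (2015), 123--132.

\bibitem{GG} M.~\'A. Garc\'ia-Ferrero and D. G\'omez-Ullate, Oscillation theorems for the Wronskian of an arbitrary sequence of eigenfunctions of Schr\"odinger's equation, Lett. Math. Phys. 105 (2015), 551--573.

\bibitem{GGM1} M.~\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, A Bochner type classification theorem for exceptional orthogonal polynomials, arXiv:1603.04358.

\bibitem{GGM2} M.~\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, Classification of exceptional Jacobi polynomials, arXiv:2409.02656.

\bibitem{GN1} P.~G. Grinevich and S.~P. Novikov, Singular soliton operators and indefinite metrics, arXiv:1103.2505.

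\bibitem{GN2} P.~G. Grinevich and S.~P. Novikov, Spectral meromorphic operators and nonlinear systems, arXiv:1409.6349.

\bibitem{KS} S. Karlin and G. Szeg\H{o}, On certain determinants whose elements are orthogonal polynomials, J. Analyse Math. 8 (1960/61), 1--157.

\bibitem{Kr} M.~G. Krein, On a continual analogue of a Christoffel formula from the theory of orthogonal polynomials, Dokl. Akad. Nauk SSSR 113 (1957), 970--973.

\bibitem{MR} D. Masoero and G. Ruzza, ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV, arXiv:2605.24563.

\bibitem{Sm} J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, SIAM J. Math. Anal. 15 (1984), 530--534.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
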